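# A simple C\*-algebra not isomorphic to its opposite: a short proof without Connes's factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phillips constructed simple separable C\*-algebras that are not isomorphic to their opposites and have real rank zero, stable rank one, a unique trace and controlled K-theory. His proof rests on Connes's II₁ factor with no anti-automorphism. We prove the full theorem directly, using an integration by parts on $U(n)$, the Baire category theorem and property (T) for $SL_3(\mathbb Z)$. The same proof realizes the Elliott invariant of any infinite-dimensional simple unital AF algebra, and it also gives a purely infinite example.

## 1. Introduction

We give a new proof of the following theorem.

**Theorem 1** (Phillips [14, Theorem 2.2]). *Let $G_0$ be a countable subgroup of $\mathbb R$. There is a simple separable stably finite unital C\*-algebra $A$ with $A\not\cong A^{\mathrm{op}}$ such that $A$ has stable rank one, real rank zero and a unique tracial state, $K_1(A)=0$, and $K_0(A)$ is isomorphic as a scaled ordered group to a countable subgroup of $\mathbb R$ containing $G_0$.*

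### Previous proofs

Phillips starts from Connes's II₁ factor $N\not\cong N^{\mathrm{op}}$ [3]. Following Blackadar [2], he finds a separable weakly dense C\*-subalgebra that inherits the required properties. Uniqueness of the trace forces any anti-automorphism of this subalgebra to extend to $N$. The passage to a subalgebra can now be packaged as a Löwenheim–Skolem argument (see [7]), and this is the simplest earlier proof I know.

The difficulty in that proof lies in Connes's theorem. Its proof uses central sequences, the centrally trivial and approximately inner automorphisms of certain factors, the invariant $\chi(N)$, an exact sequence computing $\chi$ for crossed products, and periodic automorphisms of the hyperfinite factor with nonreal obstruction.

The exact examples of Phillips and Viola [15, 16] use the same machinery. Popa's deformation/rigidity theory provides other factors without anti-automorphisms (see [17]). Farah and Hirshberg [8] avoid factors, but their algebras are nonseparable and their construction assumes Jensen's diamond principle.

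### What is new

The proof below uses no theory of factors and no Löwenheim–Skolem or closing-off argument. It replaces Connes's theorem by two short lemmas and one proposition, all proved in Section 2. The obstruction is that a noncommutative polynomial of bounded complexity in a large unitary matrix $v$ cannot imitate the complex conjugate $\bar v$.

The algebra is then defined in one step, by adjoining a cone to an AF algebra. This proves a stronger statement.

**Theorem 2.** *Let $F$ be an infinite-dimensional simple unital AF algebra. There is a simple separable stably finite C\*-algebra $A\supset F$, with the same unit, such that:*

1. *$A^{\mathrm{op}}$ does not embed in $A$;*
2. *restriction is a bijection from the tracial states of $A$ onto those of $F$;*
3. *$K_1(A)=0$, and $K_0(F)\to K_0(A)$ is an isomorphism of scaled ordered groups;*
4. *$A$ has stable rank one and real rank zero.*

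This solves Problem 3.4 of [14] for every infinite-dimensional $F$. Section 4 answers Problem 3.6 of [14], which asks for a purely infinite example. I know of no earlier solution to either problem. No claim is made here about exact or nuclear examples.

Several ingredients are borrowed. The use of a spectral gap in tensor products of finite-dimensional representations goes back to Voiculescu [19], Wassermann [20] and Junge–Pisier [10]. Ozawa [13] uses the same representations of $SL_3(\mathbb Z)$ and also adjoins extra operators to them. Lemma 3 is a Schwinger–Dyson computation of the kind familiar in random matrix theory. Section 3 is a concrete form of Dadarlat's construction [4], which develops Goodearl's [9], and its last step is a standard argument for tracially AF algebras (compare Lin [12]). No result of these papers is assumed.

### Facts assumed

We use basic C\*-algebra theory and K-theory, together with the following textbook facts. AF algebras are separable.

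**(T)** (Kazhdan [11]; see [1, Chapter 1].) There are a finite generating set $S$ of $SL_3(\mathbb Z)$ and $\kappa>0$ such that, for every unitary representation $U$, the spectrum of $\sum_{g\in S}(1-U_g)^*(1-U_g)$ lies in $\{0\}\cup[\kappa,\infty)$.

**(AF1)** (See [5, Chapters III–IV] and [6].) Let $F=\overline{\bigcup F_m}$ be simple, unital and infinite-dimensional, with the $F_m$ finite-dimensional and increasing. Then $F$ has a tracial state. If $p,p'$ are projections over $F$ and $\tau(p)<\tau(p')$ for every tracial state $\tau$, then $p$ is equivalent to a subprojection of $p'$. For each nonzero projection $e\in F_n$, the sizes of the matrix summands of $eF_me$ are unbounded as $m\to\infty$.

**(AF2)** (See [6].) Every countable dense subgroup of $\mathbb R$ containing $1$ is the scaled ordered $K_0$-group of an infinite-dimensional simple unital AF algebra with a unique tracial state.

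Theorem 1 follows from Theorem 2 by applying (AF2) to $G_0+\mathbb Q$.

### Notation

All tensor products are spatial. We write $CB=C_0((0,1],B)$ for the cone over $B$, and $t$ for the identity function on $(0,1]$.

A *conjugate embedding* is an injective, conjugate-linear, multiplicative, \*-preserving map. An embedding $\varphi\colon A^{\mathrm{op}}\to E$ gives a conjugate embedding $a\mapsto\varphi(a^*)$ of $A$ in $E$.

## 2. The obstruction

Integrals over $U(n)$ are taken with respect to Haar probability measure. The operator $\int v\otimes\bar v\,dv$ is a nonzero projection. If $\bar v$ is replaced by a word in $v$ and $v^*$, the integral is small.

**Lemma 3.** *Let $\pi\colon M_n\to B(H)$ be a \*-homomorphism, not necessarily unital, and let*
$$W(v)=c_0\,\pi(v^{\pm1})\,c_1\cdots\pi(v^{\pm1})\,c_d\qquad(v\in U(n)),$$
*with fixed signs and fixed $c_0,\dots,c_d\in B(H)$. Then*
$$\Big\|\int v\otimes W(v)\,dv\Big\|\le\frac dn\,\|c_0\|\cdots\|c_d\|.$$

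*Proof.* Let $(x_a)$ be an orthonormal basis of the Hermitian matrices for the inner product $\operatorname{Tr}(xy)$. Then $\Sigma=\sum_a x_a\otimes x_a=\sum_{i,j}e_{ij}\otimes e_{ji}$ is the flip unitary, and $\sum_a x_a^2=n1$.

For Hermitian $x$, the product rule gives
$$\frac{d}{ds}\Big|_{s=0}W(e^{isx}v)=i\sum_{r=1}^d L_r(v)\,\pi(x)\,R_r(v),$$
where $L_r$ and $R_r$ do not depend on $x$, and $\|L_r(v)\|\,\|R_r(v)\|\le\|c_0\|\cdots\|c_d\|$.

By invariance of Haar measure, $\int x_ae^{isx_a}v\otimes W(e^{isx_a}v)\,dv$ does not depend on $s$. Differentiating at $s=0$ and summing over $a$ gives
$$n\int v\otimes W(v)\,dv=-\sum_{r=1}^d\int(1\otimes L_r(v))\,(\mathrm{id}\otimes\pi)(\Sigma)\,(v\otimes R_r(v))\,dv.$$
Since $\|(\mathrm{id}\otimes\pi)(\Sigma)\|\le1$, the estimate follows. ∎

Put $n_k=p^2+p$, where $p$ is the $k$-th prime, and let
$$\mathcal M=\prod_k M_{n_k},\qquad\text{acting on }H_0=\bigoplus_k\mathbb C^{n_k}.$$
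For $b\in\mathcal M$, write $b^{(k)}$ for its $k$-th component and $\bar b$ for its entrywise complex conjugate. Likewise, an element $y\in\mathcal M\otimes E$ has components $y^{(k)}\in M_{n_k}\otimes E$.

**Lemma 4.** *There are a separable unital C\*-subalgebra $D\subset\mathcal M$, invariant under $b\mapsto\bar b$, and a projection $q\in D\otimes D$, such that $q^{(k)}\ne0$ for all $k$ and*
$$(\bar v\otimes v)\,q=q\qquad\text{for every unitary }v\in\mathcal M.$$

*Proof.* The group $SL_3(\mathbb Z)$ acts doubly transitively on the $p^2+p+1$ points of the projective plane over $\mathbb F_p$. The functions with sum zero therefore carry an irreducible unitary representation of dimension $p^2+p$. In a real orthonormal basis its matrices are real. Let $u_g\in\mathcal M$ be the direct sum of these pairwise inequivalent representations, and let $D$ be the C\*-algebra generated by the $u_g$.

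Let $q$ be the projection onto the invariant vectors of $U_g=u_g\otimes u_g$. It is the kernel projection of the operator in (T), so $q\in D\otimes D$ by continuous functional calculus.

Identify $H_0\otimes H_0$ with the Hilbert–Schmidt operators on $H_0$ by $\xi\otimes\eta\mapsto\eta\,\xi^{\mathsf T}$. Then $\bar v\otimes v$ acts as $T\mapsto vTv^*$. By Schur's lemma, the range of $q$ consists of the Hilbert–Schmidt operators that are block diagonal and scalar on each block. These commute with every $v\in\mathcal M$, and they include the identity of each block. Both assertions follow. ∎

The point of Lemma 4 is that a single $q$ works for all unitaries. We will adjoin infinitely many generic unitaries $w_j$ to $D$. An approximation to the image of $q$ under a conjugate embedding involves only finitely many of them, which leaves us free to average over another one.

**Proposition 5.** *Let $\rho_k\colon M_{n_k}\to B(H)$ be \*-homomorphisms with mutually orthogonal ranges, and define $\rho(b)=\sum_k\rho_k(b^{(k)})$ for $b\in\mathcal M$. Let $X\subset B(H)$ be a separable C\*-algebra. Then there is a separable unital C\*-subalgebra $B\subset\mathcal M$ such that $CB$ has no conjugate embedding in $E=C^*(X,\rho(B))$.*

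*Proof.* Enlarging $X$, we may assume that it contains $1$ and $\rho(D)$. Fix countable dense sets $X_0\subset X$ and $D_0\subset D$.

**Choice of $B$.** Let $\Omega=\prod_{j,k}U(n_k)$, a compact metrizable space. We regard its points as sequences $w=(w_1,w_2,\dots)$ of unitaries in $\mathcal M$.

A *polynomial* $Q(w)$ is a finite sum of finite products of elements of $X_0$ and of the variables $\rho(w_j)$ and $\rho(w_j)^*$. A *tensor polynomial* is a finite sum $P(w)=\sum_i d_i\otimes Q_i(w)$, where $d_i\in D_0$ and the $Q_i$ are polynomials. There are countably many of each, and each involves only finitely many $w_j$.

These functions of $w$, like the $w_j$ themselves, are bounded and strongly continuous on $\Omega$. Norm balls are strongly closed, so the sets
$$Z(j,P,Q)=\big\{w\in\Omega:\ \|(w_j\otimes Q(w))P(w)-P(w)^2\|\le\tfrac12\big\}$$
are closed. Their boundaries are therefore nowhere dense. By Baire's theorem we may fix a point $w$ lying on none of these boundaries.

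Put $B=C^*(D,w_1,w_2,\dots)$. The values at $w$ of the polynomials are dense in $E$, and those of the tensor polynomials are dense in $D\otimes E$.

**A conjugate embedding puts $w$ in some $Z(j,P,Q)$.** Suppose that $\alpha\colon CB\to E$ is a conjugate embedding. Then $\beta(b\otimes f)=\bar b\otimes\alpha(f)$ defines a conjugate embedding $\beta\colon\mathcal M\otimes CB\to\mathcal M\otimes E$, which is in particular isometric. Put
$$y=\beta(tq)\in D\otimes E,\qquad a_j=\alpha(tw_j)\in E.$$
These are contractions. By Lemma 4, $(\bar w_j\otimes tw_j)(tq)=(tq)^2$, and each component of $(tq)^2$ has norm one. Applying $\beta$ gives
$$(w_j\otimes a_j)\,y=y^2\quad\text{for all }j,\qquad\|(y^2)^{(k)}\|=1\quad\text{for all }k.\tag{1}$$

Choose, in this order:

- a tensor polynomial $P$ such that $Y=P(w)$ satisfies $\|Y-y\|<0.1$;
- an index $j$ such that $w_j$ does not occur in $P$;
- a polynomial $Q$ with $\|Q(w)-a_j\|<0.1$.

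By (1), both $(w_j\otimes Q(w))Y$ and $Y^2$ are within $0.21$ of $y^2$. Hence $w\in Z(j,P,Q)$, and
$$\|(Y^{(k)})^2\|\ge0.79\qquad\text{for all }k.\tag{2}$$

**Averaging.** For $v\in U(n_k)$, let $w[k,v]\in\Omega$ be obtained from $w$ by replacing the single coordinate $w_j^{(k)}$ with $v$. By our choice of $w$, it is an interior point of $Z(j,P,Q)$. A basic neighbourhood restricts only finitely many coordinates. So for all large $k$ we have $w[k,v]\in Z(j,P,Q)$ for every $v\in U(n_k)$.

Since $w_j$ does not occur in $P$, we have $P(w[k,v])=Y$. Taking $k$-th components gives
$$\big\|\big(v\otimes Q(w[k,v])\big)Y^{(k)}-(Y^{(k)})^2\big\|\le\tfrac12\qquad(v\in U(n_k)).$$
Integrating over $v$ and using (2), we obtain
$$0.79\le\tfrac12+\|Y\|\,\Big\|\int v\otimes Q(w[k,v])\,dv\Big\|\qquad\text{for all large }k.\tag{3}$$

Now $\rho(w[k,v]_j)=\rho_k(v)+c_k$, where $c_k=\sum_{l\ne k}\rho_l(w_j^{(l)})$ is a contraction independent of $v$. On expanding, $Q(w[k,v])$ becomes a sum of words as in Lemma 3, with $\pi=\rho_k$. The number of words, their lengths and the norms of their coefficients are bounded independently of $k$. Thus the integral in (3) has norm $O(1/n_k)$. Letting $k\to\infty$ gives $0.79\le\frac12$, a contradiction. ∎

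## 3. Proof of Theorem 2

### The construction

Enumerate $(\mathbb Q\cap(0,1])\times\mathbb N$ as $(t_m,k_m)_{m\ge1}$, and put $d_m=n_{k_m}$. Write $F=\overline{\bigcup_{m\ge0}F_m}$, with the $F_m$ finite-dimensional and increasing and $F_0=\mathbb C1$. Put $e_0=1$.

Passing to a subsequence of the $F_m$, we choose inductively minimal projections $e_m$ of $F_m$ with $e_m\le e_{m-1}$, and embeddings
$$\iota_m\colon M_{d_m}\to(e_{m-1}-e_m)F_m(e_{m-1}-e_m),$$
not necessarily unital. To do this, use (AF1) to take $F_m$ so large that $e_{m-1}F_me_{m-1}$ has a summand $M_N$ with $N>d_m$. Let $\iota_m$ be the embedding as its upper left corner, and let $e_m$ be its last diagonal matrix unit. Then $\tau(e_m)\le2^{-m}$ for every tracial state $\tau$ of $F$.

Represent $F$ on the GNS space $H$ of a tracial state $\tau_0$. This representation is faithful because $F$ is simple. The $\iota_m$ have orthogonal ranges, so we may define strongly convergent sums
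$$\rho(b)=\sum_m\iota_m\big(b^{(k_m)}\big)\quad(b\in\mathcal M),\qquad h=\sum_m t_m\,\iota_m(1).$$
Let $B$ be given by Proposition 5 for this $\rho$ and for $X=C^*(F,h)$. For $n\ge0$, define \*-homomorphisms
$$\sigma_n\colon CB\to B(H),\qquad\sigma_n(f)=\sum_{m>n}\iota_m\big(f(t_m)^{(k_m)}\big).$$
Each $\sigma_n$ is injective, because the pairs $(t_m,k_m)$ with $m>n$ are dense in $(0,1]\times\mathbb N$. Our algebra is
$$A=C^*\big(F,\sigma_0(CB)\big).$$
It is separable and unital.

### The opposite algebra does not embed

The elements $t^ib$, with $i\ge1$ and $b\in B$, span a dense subspace of $CB$, and $\sigma_0(t^ib)=h^i\rho(b)$. Hence
$$CB\cong\sigma_0(CB)\subset A\subset C^*(X,\rho(B)).$$
An embedding of $A^{\mathrm{op}}$ in $A$ would therefore give a conjugate embedding forbidden by Proposition 5. This proves part 1.

### Local structure

For $m\ge n$ and $f\in CB$, we have
$$e_m\sigma_n(f)=\sigma_n(f)e_m=\sigma_m(f),\qquad\sigma_n(f)-\sigma_m(f)\in F_m.\tag{4}$$
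So the algebras $A_n=C^*(F_n,\sigma_n(CB))$ increase, and their union is dense in $A$.

Fix $n$. Let $s_1=e_n,s_2,\dots,s_r$ be the first column of a system of matrix units for the summand of $F_n$ containing $e_n$. Since $\sigma_n(f)=e_n\sigma_n(f)e_n$, we have
$$A_n=F_n+J_n,\qquad J_n=\Big\{\sum_{i,j}s_i\,\sigma_n(f_{ij})\,s_j^*:f_{ij}\in CB\Big\}\cong M_r(CB),\tag{5}$$
and $J_n$ is an ideal of $A_n$.

For $m>n$, put $p_m=\sum_i s_ie_ms_i^*\in F_m$. These projections decrease and commute with $F_n$. By (4), $p_m\sigma_n(f)=\sigma_n(f)p_m=\sigma_m(f)$. Consequently
$$p_m\text{ commutes with }A_n,\qquad(1-p_m)A_n\subset F_m,\qquad\tau(p_m)\le r2^{-m}\tag{6}$$
for every tracial state $\tau$ of $F$. Also $p_m\to0$ strongly on $H$, since $\tau_0(a^*p_ma)\le\|a\|^2\tau_0(p_m)$ for $a\in F$.

Below, whenever we work in $A_n$, the $p_m$ are the projections associated with that $n$.

### Simplicity

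A nonzero closed ideal of $A$ contains a nonzero element $x$ of some $A_n$. For large $m$, the element $(1-p_m)x$ is nonzero, and it lies in $F$ by (6). Since $F$ is simple, the ideal contains $1$.

### Traces

Let $\tau$ be a tracial state of $F$, and let $\varphi$ be any state of $A$ extending it. For $x\in A_n$, we have $|\varphi(p_mx)|\le\|x\|\,\tau(p_m)^{1/2}\to0$. Therefore
$$\varphi(x)=\lim_m\tau\big((1-p_m)x\big).$$
So $\varphi$ is determined by $\tau$. It is tracial because each map $x\mapsto(1-p_m)x$ is a homomorphism $A_n\to F$. This proves part 2.

Since $A$ is simple, its tracial states are faithful. In particular, $A$ is stably finite.

### K-theory

The ideal $J_n$ in (5) is a cone, so it has zero K-theory and no nonzero projections. Hence $F_n\cap J_n=0$ and $A_n/J_n\cong F_n$. By split exactness, the inclusion $F_n\subset A_n$ induces an isomorphism on K-theory. By continuity, so does $F\subset A$. In particular, $K_1(A)=0$.

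The map $K_0(F)\to K_0(A)$ is positive and preserves $[1]$. Conversely, suppose that $g\in K_0(F)$ maps to the class of a nonzero projection over $A$. Every tracial state of $F$ extends to a faithful trace on $A$, and so is strictly positive on $g$. By (AF1), $g\ge0$. This proves part 3.

### Stable rank one and real rank zero

Let $x\in A_n$ and $\varepsilon>0$. It suffices to find an invertible element of $A$ within $2\varepsilon$ of $x$ that is self-adjoint if $x$ is.

For $m>n$, regard $x_m=(1-p_m)x$ as an element of the finite-dimensional algebra $(1-p_m)F_m(1-p_m)$. Suppose first that no $x_m$ has a singular value less than $\varepsilon$. Then both $x^*x$ and $xx^*$ dominate $\varepsilon^2(1-p_m)$ for every $m$. Letting $m\to\infty$ shows that $x$ itself is invertible.

Otherwise, fix $m$ such that $x_m$ has a singular value less than $\varepsilon$. If $x$ is not self-adjoint, write $x_m=u|x_m|$ with $u$ unitary in $(1-p_m)F_m(1-p_m)$, and replace $x$ by $(u^*+p_m)x$. This does not change the distance to the invertible elements. For $l\ge m$, it remains true that $p_l$ commutes with $x$ and that $(1-p_l)x\in F$.

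In either case, $x_m$ is now self-adjoint and has an eigenvalue $\lambda$ with $|\lambda|<\varepsilon$. Its spectral projection $e\in F$ satisfies $0\ne e\le1-p_m$ and $xe=ex=\lambda e$.

By simplicity of $F$ and compactness of its trace space, $\inf_\tau\tau(e)>0$. So (6) and (AF1) give $l\ge m$ and $v\in F$ with $v^*v=p_l$ and $e':=vv^*\le e$. Put $e''=1-p_l-e'$. Then $x$ is block diagonal:
$$x=p_lx+\lambda e'+e''x,\qquad e''x\in e''Fe''.$$

Replace $\lambda e'$ by $\varepsilon(v+v^*)$. In the corner $(p_l+e')A(p_l+e')\cong M_2(p_lAp_l)$, this produces
$$\begin{pmatrix}p_lx&\varepsilon\\ \varepsilon&0\end{pmatrix},\qquad\text{which has inverse}\qquad\begin{pmatrix}0&\varepsilon^{-1}\\ \varepsilon^{-1}&-\varepsilon^{-2}p_lx\end{pmatrix}.$$
Replace $e''x$ by an invertible element of the AF algebra $e''Fe''$ within distance $\varepsilon$, chosen self-adjoint if $x$ is. The two changes take place in complementary corners. The result is invertible, lies within $2\varepsilon$ of $x$, and is self-adjoint if $x$ is.

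This proves part 4, and completes the proofs of Theorems 2 and 1. ∎

## 4. A purely infinite example

**Corollary 6.** *Given a nonzero separable unital C\*-algebra $L$, the algebra $A$ in Theorem 2 can be chosen so that $A^{\mathrm{op}}$ does not embed in $A\otimes L$. In particular, there is a purely infinite simple separable unital C\*-algebra that is not isomorphic to its opposite.*

*Proof.* Represent $L$ faithfully and unitally on a Hilbert space. In Section 3, choose $B$ by applying Proposition 5 to the map $b\mapsto\rho(b)\otimes1$ and the algebra $X\otimes L$. Since
$$A\otimes L\subset C^*(X\otimes L,\ \rho(B)\otimes1),$$
the algebra $A^{\mathrm{op}}$ does not embed in $A\otimes L$. The rest of Section 3 does not depend on the choice of $B$.

On the other hand, $A^{\mathrm{op}}$ embeds in $(A\otimes L)^{\mathrm{op}}$. Hence $A\otimes L\not\cong(A\otimes L)^{\mathrm{op}}$. Finally, take $L$ to be the Cuntz algebra $\mathcal O_2$. The tensor product of a simple unital C\*-algebra with $\mathcal O_2$ is simple and purely infinite [18, Section 4.1]. ∎
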